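\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Ga}{\mathbf{G}_{\rm a}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\kb}{\overline{k}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Der}{Der}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{\textbf{VERBAL WIDTH IN ALGEBRAIC AND ANALYTIC GROUPS IN POSITIVE CHARACTERISTIC}}
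\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jaikin-Zapirain proved that every word has finite width in every compact $p$-adic analytic group. We show that the analogue in characteristic $p$ is false for analytic groups, even linear ones, and true for compact open subgroups of arbitrary linear algebraic groups. The positive result rests on a version of Chevalley's generation theorem for separable points over imperfect fields. The same theorem gives finite width for algebraic groups over separably closed fields of finite degree of imperfection, and for adelic groups over function fields.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $w$ be a word, that is, an element of a free group, and let $\Delta$ be a group. The verbal subgroup $w(\Delta)$ is the subgroup generated by the values of $w$ on $\Delta$. One says that $w$ has \emph{finite width} in $\Delta$ if every element of $w(\Delta)$ is a product of a bounded number of values of $w$ and their inverses, and that $\Delta$ is \emph{verbally elliptic} if this holds for every word. When $\Delta$ is profinite, Baire's theorem shows that $w$ has finite width if and only if $w(\Delta)$ is closed. The notion therefore measures how much of the topology of $\Delta$ is visible in the abstract group. We refer to \cite{segal} for the general theory.

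Two basic classes of groups are verbally elliptic: linear algebraic groups over algebraically closed fields, by a theorem of Merzlyakov \cite{merz1}, and compact $p$-adic analytic groups, by a theorem of Jaikin-Zapirain \cite{jaikin}. In characteristic $p$ the counterparts of the latter are the compact groups analytic over $\F_p[[t]]$, or more generally over a \emph{pro-$p$ domain} $R$, meaning a complete Noetherian local domain with finite residue field of characteristic $p$ \cite[Ch.\,13]{ddms}.

\begin{question}\label{mainq}
Is every compact $\F_p[[t]]$-analytic group verbally elliptic? Is this at least so for compact open subgroups of linear algebraic groups over $\F_p((t))$?
\end{question}

Casals-Ruiz and Zozaya \cite[\S1]{cz} record a positive answer for topologically finitely generated groups, which they attribute to Jaikin-Zapirain and Klopsch \cite{jk}. Finite generation is automatic in the $p$-adic case, but it is very restrictive in characteristic $p$. It fails for solvable algebraic groups of positive dimension, and even for $\mathrm{PGL}_p(\F_p[[t]])$. Without that hypothesis, Zozaya \cite{zozaya} has extended one ingredient of Jaikin-Zapirain's proof to all compact $R$-analytic groups: a word with finitely many values has a finite verbal subgroup. To our knowledge, both parts of Question \ref{mainq} have remained open. The answer to the first is negative.

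\begin{theorem}\label{counterintro}
Let $R$ be a pro-$p$ domain of characteristic $p$ that is not a field. There is a compact $R$-analytic group of dimension $3$ whose commutator subgroup is not closed. It is isomorphic to a closed subgroup of the group of upper unitriangular $3\times 3$ matrices over $R$.
\end{theorem}

So even linearity and nilpotence do not rescue the analytic statement. The answer to the second part is positive, with no hypothesis on the algebraic group or on $p$.

\begin{theorem}\label{widthintro}
The following groups are verbally elliptic:
\begin{itemize}
\item[(i)] every compact open subgroup of $G(K)$, where $G$ is an affine group scheme of finite type over a local field $K$ of characteristic $p$;
\item[(ii)] $G(k)$, where $G$ is an affine group scheme of finite type over a separably closed field $k$ of characteristic $p$ with $[k:k^p]<\infty$;
\item[(iii)] $\prod_v \mathcal{G}(A_v)$, where $A$ is the coordinate ring of a smooth connected affine curve over a finite field, $A_v$ runs over its completions at maximal ideals, and $\mathcal{G}$ is an affine $A$-group scheme of finite type with smooth connected generic fiber.
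\end{itemize}
In case \emph{(i)}, moreover, every verbal subgroup of every open subgroup of $G(K)$ is closed.
\end{theorem}

For word values in $p$-adic and adelic points of simple groups in characteristic $0$, see \cite{agks}.

Behind Merzlyakov's theorem lies Chevalley's generation theorem \cite[Prop.\,2.2]{borel}: over an algebraically closed field, an irreducible subvariety through the identity generates a closed subgroup in boundedly many steps. In characteristic $0$ the product maps involved are generically smooth, and so they are open somewhere on points over a local field. In characteristic $p$ all of the product maps may be inseparable, and then the Zariski closure says little about rational points.

\begin{example}\label{introex}
Let $k$ be separably closed, and let $t\in k-k^p$. The commutators in $\mathrm{PGL}_p(k)$ generate the image of $\mathrm{SL}_p(k)$, which is Zariski dense and of infinite index. The values of $x^p+ty^p$ form a Zariski dense subgroup of $\Ga(k)$ which is naturally the group of points of $\Ga^2$.
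\end{example}

In both cases the generated group consists of the points of a new algebraic group, and in the second case that group has larger dimension than the ambient one. Our main technical result says that such a group always exists.

\begin{definition}\label{familydef}
Let $G$ be an affine $k$-group scheme of finite type. A \emph{family} in $G$ is a morphism $f\colon X\to G$ from a smooth, affine, geometrically connected $k$-scheme such that the set $S:=f(X(k_s))$ contains $1$ and equals $S^{-1}$. We write $f_m\colon X^m\to G$ for the map $(x_i)\mapsto f(x_1)\cdots f(x_m)$, and we call $\Gamma:=\bigcup_m S^m$ the \emph{group of $f$}.
\end{definition}

\begin{theorem}\label{genintro}
Let $k$ be a field of characteristic $p$ with $[k:k^p]<\infty$, and let $f\colon X\to G$ be a family, with $S$ and $\Gamma$ as above.
\begin{itemize}
\item[(i)] One has $\Gamma=S^M$ for some $M$.
\item[(ii)] There are a smooth connected affine $k$-group $H$, a homomorphism $H\to G$ mapping $H(k_s)$ bijectively onto $\Gamma$, and a lift $h\colon X\to H$ of $f$ such that some $h_m$ is generically smooth.
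\item[(iii)] For some $n$, $\Gamma$ is the group of $k_s$-points of a smooth closed $k$-subgroup of $\Pi^nG$, where $\Pi$ denotes restriction of scalars along the Frobenius map of $k$.
\end{itemize}
\end{theorem}

This may be read as an indecomposability theorem, in the sense of Zilber, for linear groups over separably closed fields. The corresponding statement for fields with two derivations in characteristic $0$ fails, by an example of Cassidy; see \cite{freitag}.

We first construct a tower of candidates for $H$, by repeatedly extracting $p$-th roots, and show that it stops once the generation is known to be bounded (\S\S\ref{frobsec}--\ref{modelsec}). Boundedness is then proved in \S\S\ref{unipsec}--\ref{gensec}. For vector groups it comes from a degree estimate of Christol. In general, the nonzero weights responsible for inseparability are divided by $p$ at each step of the tower, so they eventually disappear, and this moves the problem into a Cartan subgroup. Theorem \ref{widthintro} is deduced in \S\ref{widthsec}. The proof of Theorem \ref{counterintro}, in \S\ref{countersec}, is independent of the other sections.

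\subsection{Notation and Conventions}

We let $k$ be a field of characteristic $p>0$ with $[k:k^p]<\infty$, with separable and algebraic closures $k_s\subset\kb$. We fix a basis $b_1,\dots,b_e$ of $k$ over $k^p$; it is also a basis of $k_s$ over $k_s^p$. A \emph{variety} is a smooth, affine, geometrically connected $k$-scheme, and differentials are taken relative to $k$.

We use freely that the $k_s$-points of a smooth $k$-scheme are dense. In particular, every $k_s$-point in the image of a smooth morphism lifts. We also use that the Zariski closure of a Galois-stable subgroup of $G(k_s)$ is a smooth $k$-subgroup.

If $f\colon X\to G$ is a morphism from a variety with $1\in f(X(k_s))$, then $(x,x')\mapsto f(x)f(x')^{-1}$ is a family. We call it the \emph{symmetrization} of $f$. Its group is generated by $f(X(k_s))$.

\section{Restriction of scalars along Frobenius}\label{frobsec}

This section fixes notation for extracting $p$-th roots. The material is standard; for its role in the study of groups over separably closed fields, see \cite{bd}.

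Let $X$ be a variety. The kernel of $d$ on $\cO(X)$ is $k\cO(X)^p$. Thus every $g\in\cO(X)$ with $dg=0$ may be written as
\begin{equation}\label{components}
g=\sum_{i=1}^e b_i\,\lambda_i(g)^p,\qquad \lambda_i(g)\in\cO(X).
\end{equation}
The \emph{components} $\lambda_i(g)$ are unique, even among elements of $k(X)$, because $k$ and $k(X)^p$ are linearly disjoint over $k^p$. If $g$ vanishes at a $k_s$-point, then so do its components.

For an affine $k$-scheme $Z$ of finite type, define $\Pi Z$ by $(\Pi Z)(B):=Z(B\otimes_k k^{1/p})$, where the tensor product is made into a $k$-algebra by $c\mapsto 1\otimes c^{1/p}$. The $p$-th power map $B\otimes_k k^{1/p}\to B$ induces a natural morphism $\pi\colon \Pi Z\to Z$. Concretely, suppose that $Z\subset\A^d$ is defined by equations $F=0$. Substitute $x_j=\sum_i b_ix_{ij}^p$ and write the result as $\sum_i b_iF_i^p$. Then $\Pi Z$ is defined by the equations $F_i=0$, and $\pi$ is the substitution.

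The functor $\Pi$ is a Weil restriction. It therefore preserves products, closed immersions and smoothness, and it carries varieties to varieties \cite[\S A.5]{cgp}. The concrete description gives the following further facts.
\begin{itemize}
\item The map $\pi$ is bijective on $k$-points and on $k_s$-points. We identify these sets through $\pi$, as we did in Theorem \ref{genintro}(iii).
\item If $k$ is a local field, then $\pi$ is a homeomorphism on $k$-points.
\item If all coordinates of a morphism from a variety $X$ to $Z\subset\A^d$ have differential zero, then their components define a lift $X\to\Pi Z$.
\end{itemize}

\section{Models of a family}\label{modelsec}

Here we reduce Theorem \ref{genintro} to a weak form of its first assertion (Proposition \ref{criterion}). Fix a family $f\colon X\to G$, with $S$ and $\Gamma$ as in Definition \ref{familydef}.

\begin{definition}
A \emph{model} of $f$ is a smooth connected affine $k$-group $H$, together with a homomorphism $H\to G$ that is injective on $k_s$-points and a lift $h\colon X\to H$ of $f$, such that $h_m$ is dominant for large $m$. The model is \emph{separable} if some $h_m$ is generically smooth.
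\end{definition}

By injectivity, $h$ is again a family, and we regard $\Gamma$ as a dense subgroup of $H(k_s)$. The Zariski closure of $\Gamma$ in $G$ is a model, since the closures of the sets $S^m$ are irreducible and increasing. If $h_m$ is generically smooth, then $S^m$ contains the $k_s$-points of a dense open subset of $H$, and therefore
\begin{equation}\label{sepbounded}
H(k_s)=S^{2m}=\Gamma.
\end{equation}

Let $H$ be any model, and put
\[
J:=\{g\in\cO(H)\mid d(g\circ h_m)=0\text{ for all }m\}.
\]
This is a subalgebra containing $k\cO(H)^p$, and its formation commutes with field extension. The space $J\otimes k_s$ is stable under left and right translation by $\Gamma$, as one sees by fixing some of the arguments of $h_m$. By density, $J$ is stable under left and right translation by $H$.

Put $\fh:=\Lie(H_{k_s})$, and let it act on functions by right-invariant derivations. For $y\in X^m(k_s)$, let $\fn_y\subset\fh$ be the image of the tangent map of $h_m$ at $y$, moved to the identity by right translation.

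\begin{lemma}\label{tangent}
One of the spaces $\fn_y$, which we call $\fn$, contains all the others. It has the following properties.
\begin{itemize}
\item[(i)] It is a restricted Lie subalgebra stable under $\Ad(H)$. The model is separable if and only if $\fn=\fh$.
\item[(ii)] $J\otimes k_s$ is the algebra of regular functions killed by $\fn$.
\item[(iii)] The differentials at $1$ of the elements of $J\otimes k_s$ form the annihilator $\fn^\perp\subset\fh^\vee$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $k=k_s$. For $y\in X^m(k)$ and $y'\in X^{m'}(k)$, the product rule gives
\[
\fn_{(y,y')}=\fn_y+\Ad(h_m(y))\,\fn_{y'}.
\]
Choose $m$ and $y$ so that $\fn:=\fn_y$ has maximal dimension. Then $\Ad(h_m(y))\fn_{y'}\subset\fn$ for all $y'$. Taking $y'=y$ shows that $h_m(y)$ normalizes $\fn$, so $\fn_{y'}\subset\fn$ for all $y'$. The formula for $\fn_{(y',y)}$ now shows that $\Gamma$, and hence $H$, normalizes $\fn$. The criterion for separability is clear.

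Take $m$ large. Then $h_m$ is dominant, and $\fn_y=\fn$ for all $y$ in a dense open subset of $X^m$. This gives (ii). Put $L:=k(H)$ and $E:=k(X^m)$. The restriction map $\Der_k(E)\to\Der_k(L,E)=\fh\otimes E$ has image $\fn\otimes E$. So $\fn\otimes L$ consists of the $k$-derivations of $L$ that extend to $E$. It is therefore closed under brackets and $p$-th powers, and (i) follows.

Let $L_0$ be the field of constants of $\fn\otimes L$. By Jacobson's correspondence \cite[\S8.16]{jacobson}, a finite-dimensional $L$-space of derivations closed under brackets and $p$-th powers consists of all derivations over its field of constants. Hence $dL_0$ spans the annihilator of $\fn\otimes L$. Every element of $L_0$ has the form $g/u^p$ with $g\in J$. So $dJ$ spans the annihilator of $\fn$ at the generic point, and thus at some point of $\Gamma$. Right translation gives (iii).
\end{proof}

If $H'\to H$ is a homomorphism of models compatible with the lifts of $f$, then $\fn'_y$ maps onto $\fn_y$ for every $y$. Consequently $\fn'$ maps onto $\fn$.

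We now construct from $H$ a new model $H^+$. Since $\cO(H)$ is finite over the Noetherian ring $k\cO(H)^p$, so is $J$. Choose a finite-dimensional subspace $V\subset J$ that generates this module and is stable under right translation, and let $\rho\colon H\to\GL(V)$ be the resulting representation. Its matrix coefficients lie in $J$, by stability under left translation, and their span contains $V$. The function $\det(\rho)^{-1}$ also lies in $J$. By \S\ref{frobsec}, $\rho\circ h$ lifts to $\Pi\GL(V)$, so $h$ lifts to
\[
H\times_{\GL(V)}\Pi\GL(V).
\]
This group has the same $k_s$-points as $H$. We define $H^+$ to be the Zariski closure of $\Gamma$ in it. It is a model mapping onto $H$, and by construction
\begin{equation}\label{plus}
\begin{gathered}
J\subset k\cO(H^+)^p,\ \text{ and}\\
\cO(H^+)\text{ is generated over }\cO(H)\text{ by components of elements of }J.
\end{gathered}
\end{equation}
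A \emph{tower} for $f$ is a sequence of models $H_0,H_1,\dots$ in which $H_0$ is the Zariski closure of $\Gamma$ in $G$ and $H_{j+1}=H_j^+$.

\begin{proposition}\label{criterion}
Suppose that there is an $M$ such that, for all large $m$, the set $\{y\in X^m(k_s)\mid f_m(y)\in S^M\}$ is Zariski dense in $X^m$. Then Theorem \ref{genintro} holds for $f$.
\end{proposition}

\begin{proof}
The hypothesis implies that $h_M$ is dominant in every model. A tower thus gives a chain of fields
\[
k(H_0)\subset k(H_1)\subset\dots\subset k(X^M).
\]
Their union is finitely generated over $k$, so $k(H_n)=k(H_{n+1})$ for some $n$. By (\ref{plus}), every element of the algebra $J$ attached to $H_n$ has differential zero on $H_{n+1}$, hence on $H_n$. Lemma \ref{tangent} shows that $H_n$ is separable. Together with (\ref{sepbounded}), this proves (i) and (ii).

For (iii), we construct closed subgroup schemes $D_j\subset\Pi^jG$ and homomorphisms $\theta_j\colon D_j\to H_j$ over $G$ that are bijective on $k_s$-points. Take $D_0:=H_0$. Given $D_j$, let $\rho$ be the representation used to form $H_{j+1}$. The homomorphism
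\[
\big(\theta_j\circ\pi,\ \Pi(\rho\circ\theta_j)\big)\colon\ \Pi D_j\longrightarrow H_j\times_{\GL(V)}\Pi\GL(V)
\]
is bijective on $k_s$-points, and we let $D_{j+1}$ be the preimage of $H_{j+1}$. Then $D_n(k_s)=\Gamma$, and the Zariski closure of this set is the required subgroup.
\end{proof}

Call $f$ \emph{bounded} if $\Gamma=S^M$ for some $M$. By Proposition \ref{criterion}, it remains to show that every family is bounded. This depends only on $f_{k_s}$, so \emph{we assume that $k=k_s$ until the end of \S\ref{gensec}}.

\section{Unipotent groups}\label{unipsec}

We begin with the finiteness statement that distinguishes algebraic families from analytic ones. Its proof is the degree estimate behind Christol's theorem on algebraic power series \cite{christol}, with the $b_i$ adjoined to the variables.

\begin{lemma}\label{christollem}
Let $X$ be a variety. Every finite subset of $\cO(X)$ lies in a finite-dimensional $k$-subspace $U\subset\cO(X)$ that contains the components of each $g\in U$ with $dg=0$.
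\end{lemma}

\begin{proof}
Let $x=(x_1,\dots,x_d)$ be a separating transcendence basis of $E:=k(X)$. The elements $b_ix^\alpha$, with $0\le\alpha_1,\dots,\alpha_d<p$, form a basis of $E$ over $E^p$. Choose a basis $z_1,\dots,z_N$ of $E$ over $k(x)$, scaled so that the given functions lie in $\sum_j k[x]z_j$. By separability the $z_j^p$ also form a basis. So $cz_j=\sum_l a_{jl}z_l^p$ for some $a_{jl},c\in k[x]$ with $c\neq0$. Put
\[
W_\delta:=\Big\{\sum_j P_jz_j/c\ \Big|\ P_j\in k[x],\ \deg P_j\le\delta\Big\}.
\]
For $P\in k[x]$ one has
\[
Pz_j/c=\sum_l Pa_{jl}c^{p-2}\,(z_l/c)^p.
\]
Every $Q\in k[x]$ can be written as $\sum b_ix^\alpha Q_{i\alpha}^p$ with $\deg Q_{i\alpha}\le(\deg Q)/p$. So there is a constant $C$, independent of $\delta$, such that each $g\in W_\delta$ equals $\sum b_ix^\alpha g_{i\alpha}^p$ with $g_{i\alpha}\in W_{(\delta+C)/p}$. If $dg=0$, then $\lambda_i(g)=g_{i0}$ by uniqueness. We may therefore take $U:=W_\delta\cap\cO(X)$ with $\delta\ge C$ large.
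\end{proof}

\begin{proposition}\label{vector}
A family whose group is commutative and killed by $p$ is bounded.
\end{proposition}

\begin{proof}
The Zariski closure of $\Gamma$ is smooth, affine, commutative and killed by $p$, so it embeds in a vector group \cite[Prop.\,B.1.13]{cgp}. We may thus assume that $G=\Ga^d$. Choose $x_0\in X(k)$ with $f(x_0)=0$. Apply Lemma \ref{christollem} to the coordinates of $f$, and replace $U$ by the subspace of functions vanishing at $x_0$, which has the same properties.

Choose a basis $u_1,\dots,u_s,v_1,\dots,v_r$ of $U$ in which the $v_j$ form a basis of $U\cap\ker d$. By (\ref{components}), $v_j=P_j(u,v)$, where $P_j$ is a $k$-linear combination of $p$-th powers of the variables. Read as equations, these identities define a subgroup $N\subset\Ga^{s+r}$. The Jacobian criterion shows that the projection $N\to\Ga^s$ is \'etale. The map $h:=(u,v)$ sends $X$ into the identity component $N^0$.

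No nontrivial $k$-linear combination of the forms $du_i$ vanishes on $X(k)$. Hence there are $s$ points of $X(k)$ at which the images of the tangent maps of $u\colon X\to\Ga^s$ together span $k^s$. So $h_s\colon X^s\to N^0$ is generically smooth, and every element of $N^0(k)$ is a sum of $2s$ values of $h$. Since $f$ is the composite of $h$ with a linear map, $f$ is bounded.
\end{proof}

To proceed by d\'evissage, we need quotients of $\Gamma$ to be groups of families again. Part (iii) of Theorem \ref{genintro} provides this.

\begin{lemma}\label{quotient}
Let $f$ and $f'$ be families in $G$. Assume that $f'$ is bounded, that its values lie in $S^a$ for some $a$, and that its group $\Gamma'$ is normal in $\Gamma$. Then there is a family $\overline f$ with group $\Gamma/\Gamma'$ whose set of values is the image of $S$. If $\overline f$ is bounded, then so is $f$.
\end{lemma}

\begin{proof}
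By Proposition \ref{criterion}, $\Gamma'=D(k)$ for a smooth closed subgroup $D\subset\Pi^nG$. Let $G'$ be the Zariski closure of $\Gamma$ in $\Pi^nG$. By density, $D$ is a normal subgroup of $G'$. The composite of $\Pi^nf\colon\Pi^nX\to G'$ with the map to the affine group $G'/D$ is the required family. The last assertion holds because $\Gamma'$ lies in a power of $S$.
\end{proof}

\begin{proposition}\label{unipotent}
A family whose group is nilpotent and killed by a power of $p$ is bounded. In particular, every family in a unipotent group is bounded.
\end{proposition}

\begin{proof}
If $\Gamma$ is commutative, we use induction on its exponent. The family $x\mapsto f(x)^p$ has group $\Gamma^p$, and Proposition \ref{vector} applies to $\Gamma/\Gamma^p$, so Lemma \ref{quotient} gives the result. If $\Gamma$ has class $c\ge2$, then the last nontrivial term of its lower central series is generated by the commutators $[f(x_1),\dots,f(x_c)]$. The symmetrization of this map on $X^c$ is bounded by the commutative case. We conclude by Lemma \ref{quotient} and induction on $c$.
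\end{proof}

\section{Tori and weights}\label{torussec}

Fix a family $f$ and a tower $(H_j)$, and write $\fn_j\subset\fh_j$ for the spaces of Lemma \ref{tangent}. We show that the maximal tori stop changing along the tower, and draw two consequences. Note that all tori are split, because $k=k_s$.

\begin{lemma}\label{tori}
There is a $j_0$ such that, for $j\ge j_0$, the map $H_{j+1}\to H_j$ carries each maximal torus isomorphically onto a maximal torus.
\end{lemma}

\begin{proof}
A $\kb$-point of the kernel of $\pi\colon\Pi\GL(V)\to\GL(V)$ is a matrix over $\kb\otimes_kk^{1/p}$ congruent to $1$ modulo the nilradical, so it has $p$-power order. Hence the $\kb$-points of the kernel of $H_{j+1}\to H_j$ are unipotent. Let $R_j$ be the quotient of $(H_j)_{\kb}$ by its unipotent radical. The induced maps $R_{j+1}\to R_j$ are then isogenies.

Choose $m$ so that $X^m_{\kb}\to R_0$ is dominant. For dimension reasons, $X^m_{\kb}\to R_j$ is dominant for every $j$. So the fields $\kb(R_j)$ form an increasing chain in $\kb(X^m)$, and this chain stabilizes. Thus $R_{j+1}\to R_j$ is an isomorphism for large $j$. The lemma follows, since a maximal torus of $(H_j)_{\kb}$ maps isomorphically onto one of $R_j$.
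\end{proof}

\begin{proposition}\label{nilpotent}
A family whose group is nilpotent is bounded.
\end{proposition}

\begin{proof}
Every model $H$ is nilpotent. So it has a unique maximal torus $T$, which is central, and $H_{\kb}=T_{\kb}\times U$ with $U$ unipotent. Put $\ft:=\Lie(T_{\kb})$. A high iterate of the $p$-operation kills $\Lie(U)$ and is surjective on $\ft$. Since $\fn$ is restricted, we obtain:
\begin{equation}\label{toral}
\text{if $\fn\otimes\kb$ projects onto $\ft$, then it contains $\ft$.}
\end{equation}

Take $H:=H_{j_0}$. We claim that the projection is onto. If not, its image is a proper restricted subalgebra of $\ft$, and so it is killed by $d\chi$ for a character $\chi$ of $T$ that is not divisible by $p$. Regard $\chi$ as a character of $H_{\kb}$. It lies in $J\otimes\kb$ by Lemma \ref{tangent}(ii), so its pullback to $(H_{j_0+1})_{\kb}$ has differential zero by (\ref{plus}). Restriction to the maximal torus contradicts Lemma \ref{tori}. This proves the claim.

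By Propositions \ref{unipotent} and \ref{criterion}, the family $X\to H/T$ has a separable model $Q$. It is unipotent, because $Q(k)$ is killed by a power of $p$. The group $H':=H\times_{H/T}Q$ is an extension of $Q$ by $T$. The map $H'(k)\to H(k)$ is injective, and $h$ lifts to $H'$.

The closure of $\Gamma$ in $H'$ maps onto both $H$ and $Q$. Its maximal torus therefore maps onto $T\subset H$ and trivially to $Q$, so it equals $\ker(H'\to Q)$. Hence this closure is $H'$, and $H'$ is a model. Its space $\fn'$ maps onto $\fn$, so $\fn'$ contains $\Lie(T)$ by the claim and (\ref{toral}) applied to $H'$. It also maps onto $\Lie(Q)$. Thus $H'$ is separable, and (\ref{sepbounded}) completes the proof.
\end{proof}

We return to an arbitrary family.

\begin{lemma}\label{weights}
Let $j\ge j_0$, and let $T$ be a maximal torus of $H_{j+1}$, identified with its image in $H_j$. If $\psi$ is a weight of $T$ on $\fn_{j+1}^\perp$, then $p\psi$ is a weight of $T$ on $\fn_j^\perp$.
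\end{lemma}

\begin{proof}
Write $H$ and $H^+$ for the two models, and $\fn\subset\fh$ and $\fn^+\subset\fh^+$ for their spaces. The torus acts on $J$ by conjugation. By Lemma \ref{tangent}(iii), there are eigenvectors $g_1,\dots,g_s\in J$ vanishing at $1$ whose differentials at $1$ form a basis of $\fn^\perp$. Let $\chi_l$ be the weight of $g_l$.

Extend these functions to a regular system of parameters $g_1,\dots,g_d$ of the local ring $B_0:=\cO_{H,1}$. The monomials $g^\alpha$ with all $\alpha_l<p$ form a basis of $B_0$ over $kB_0^p$. Near $1$, the forms $dg_1,\dots,dg_s$ span the annihilator of the right-invariant distribution $\fn$. So each $g\in J$ satisfies $\partial g/\partial g_l=0$ for $l>s$, and therefore
\[
J\subset kB_0^p[g_1,\dots,g_s].
\]
Let $B\subset\cO_{H^+,1}$ be the ring generated by $B_0$ and the components $\lambda_i(g_l)$ with $l\le s$. Then $J\subset kB^p$, so $B$ contains the components of all elements of $J$. By (\ref{plus}), $B$ contains $\cO(H^+)$. It follows that $(\fh^+)^\vee$ is spanned by the image $I$ of $\fh^\vee$ together with the differentials of the $\lambda_i(g_l)$.

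Decompose $\lambda_i(g_l)=\sum_\psi u_{i\psi}$ into weight vectors. The function $\sum_i b_iu_{i\psi}^p$ has weight $p\psi$, and it vanishes only if every $u_{i\psi}$ does. These functions add up to $g_l$, so $u_{i\psi}=0$ unless $p\psi=\chi_l$. Hence every weight $\psi$ on $(\fh^+)^\vee/I$ satisfies $p\psi\in\{\chi_1,\dots,\chi_s\}$.

It remains to see that $I\cap(\fn^+)^\perp=0$. Suppose that the pullback of $\alpha\in\fh^\vee$ kills $\fn^+$. Since $\fn^+$ maps onto $\fn$, the form $\alpha$ is a combination of the differentials of $g_1,\dots,g_s$ at $1$. These pull back to zero by (\ref{plus}).
\end{proof}

\begin{proposition}\label{cartan}
Every family has a model $H$ with a Cartan subgroup $C$ such that $\fn+\Lie(C)=\fh$.
\end{proposition}

\begin{proof}
Choose $r$ so that no nonzero weight of a maximal torus of $H_{j_0}$ on $\fn_{j_0}^\perp$ is divisible by $p^r$. This condition does not depend on the torus, because maximal tori are geometrically conjugate and $\fn_{j_0}$ is $\Ad$-stable. Let $T$ be a maximal torus of $H:=H_{j_0+r}$. Applying Lemma \ref{weights} $r$ times shows that $T$ acts trivially on $\fh/\fn$. Thus $\fh=\fn+\fh^T$, and $\fh^T$ is the Lie algebra of the centralizer $C$ of $T$.
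\end{proof}

\section{Bounded generation}\label{gensec}

We now combine Propositions \ref{nilpotent} and \ref{cartan}. The link between them is Schreier's rewriting of a long product in terms of generators of a stabilizer. We apply it only to generic products, which allows us to keep the generators in one connected family.

\begin{theorem}[Theorem \ref{genintro}]
Every family is bounded. Consequently all three assertions of Theorem \ref{genintro} hold.
\end{theorem}

\begin{proof}
Take $H$ and $C$ as in Proposition \ref{cartan}, and choose $y\in X^m(k)$ with $\fn_y=\fn$. Put $\gamma:=h_m(y)$. Since
\[
\fn+\Ad(\gamma)\Lie(C)=\Ad(\gamma)\big(\fn+\Lie(C)\big)=\fh,
\]
the map $\omega\colon X^m\to H/C$ induced by $h_m$ is smooth at $y$. Let $Y\subset X^m$ be a nonempty affine open set on which $\omega$ is smooth. Consider the affine scheme
\[
\{(x,y,y')\in X\times Y\times Y\mid h(x)\,\omega(y)=\omega(y')\}.
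\]
Its projection to $X\times Y$ is a base change of $\omega|_Y$, hence smooth. Choose $x_0\in X(k)$ with $h(x_0)=1$, and let $W$ be the connected component containing the points $(x_0,y,y)$. Then $W$ is a variety, and
\[
\sigma(x,y,y'):=h_m(y')^{-1}h(x)h_m(y)
\]
defines a morphism $W\to C$ that takes the value $1$. Its values on $W(k)$ lie in $S^{2m+1}$. Cartan subgroups are nilpotent, so Proposition \ref{nilpotent} applies to the symmetrization of $\sigma$. The group generated by $\sigma(W(k))$ is therefore contained in $S^a$ for some $a$.

For $r\ge1$, consider the scheme of tuples $(x_1,\dots,x_r,y_0,\dots,y_r)$ with $(x_i,y_{i-1},y_i)\in W$ for $1\le i\le r$. It is nonempty. Forgetting $y_1,\dots,y_r$ gives a smooth map from it to $X^r\times Y$. So every $k$-point of a dense open subset of $X^r\times Y$ lifts to such a tuple over $k$. For such a point, putting $\sigma_i:=\sigma(x_i,y_{i-1},y_i)$, we get
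\[
h(x_r)\cdots h(x_1)h_m(y_0)=h_m(y_r)\,\sigma_r\cdots\sigma_1\in S^{m+a}.
\]
The exponent does not depend on $r$, so Proposition \ref{criterion} applies.
\end{proof}

\section{Verbal width in algebraic groups}\label{widthsec}

We deduce Theorem \ref{widthintro} by the plan used in \cite{merz1} and \cite{jaikin}: find a boundedly generated subgroup modulo which the word has finitely many values. We then use Merzlyakov's conciseness theorem \cite{merz2}, which states that if a word takes finitely many values on a group that is linear over a field, then its verbal subgroup is finite. The field $k$ is no longer assumed to be separably closed.

\begin{lemma}\label{linear}
Let $G$ be smooth, and let $\Gamma$ be the group of a family in $G$. If $\Gamma$ is normal in $G(k_s)$, then $G(k_s)/\Gamma$ is linear over $k_s$.
\end{lemma}

\begin{proof}
Write $\Gamma=D(k_s)$ with $D\subset\Pi^nG$ smooth and closed. As $\Pi^nG$ is smooth, $D$ is normal in it by density. So $G(k_s)/\Gamma$ embeds in the $k_s$-points of the affine group $(\Pi^nG)/D$.
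\end{proof}

\begin{proposition}\label{local}
Let $K$ be a local field of characteristic $p$, let $f\colon X\to G$ be a family over $K$, and let $U\subset X(K)$ be nonempty and open. Then $\Gamma_K:=\Gamma\cap G(K)$ is closed in $G(K)$, and for some $m$ the set $f_m(U^m)f_m(U^m)^{-1}$ contains an open subgroup of $\Gamma_K$.
\end{proposition}

\begin{proof}
Closedness follows from Theorem \ref{genintro}(iii), because $(\Pi^nG)(K)\to G(K)$ is a homeomorphism. Take $H$, $h$ and $m$ as in Theorem \ref{genintro}(ii). Passing to Galois invariants shows that $H(K)\to\Gamma_K$ is a continuous bijection. Both groups are locally compact and second countable, so it is a homeomorphism.

The set $U^m$ is Zariski dense in $X^m$, so it contains a point at which $h_m$ is smooth. By the implicit function theorem, $h_m(U^m)$ has nonempty interior in $H(K)$. Hence $h_m(U^m)h_m(U^m)^{-1}$ is a neighborhood of $1$, and it contains an open subgroup.
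\end{proof}

\begin{proof}[Proof of Theorem \ref{widthintro}]
Let $w$ be a word in $l$ letters. We treat (i) and (ii) together. In case (i), put $k:=K$ and let $\Delta$ be any open subgroup of $G(K)$. In case (ii), put $\Delta:=G(k)$. Replacing $G$ by the Zariski closure of $\Delta$, we may assume that $G$ is smooth and that $\Delta$ meets every component of $G_{k_s}$.

Choose a finite set of tuples $a\in\Delta^l$, one in each component of $G^l$. Let $f$ be the symmetrization of
\[
\prod_a (G^0)^l\longrightarrow G,\qquad (x_a)\longmapsto\prod_a w(a)^{-1}w(ax_a).
\]
Its group $\Gamma$ is generated by the elements $w(g)^{-1}w(g')$ with $g,g'\in G(k_s)^l$ in a common component. Thus $\Gamma$ is normal in $G(k_s)$, and $w$ takes finitely many values modulo $\Gamma$. By Lemma \ref{linear} and conciseness,
\begin{equation}\label{finiteindex}
[\,w(\Delta):w(\Delta)\cap\Gamma\,]<\infty.
\end{equation}

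In case (ii), Theorem \ref{genintro}(i) shows that every element of $\Gamma$ is a product of boundedly many values of $w^{\pm1}$. Together with (\ref{finiteindex}), this gives finite width.

In case (i), apply Proposition \ref{local} to the set $U$ of points with all coordinates in $\Delta$. It shows that $w(\Delta)\cap\Gamma$ is an open subgroup of $\Gamma_K$, hence closed in $G(K)$. By (\ref{finiteindex}), $w(\Delta)$ is closed. When $\Delta$ is compact it is profinite, so $w$ has finite width.

For (iii), let $k$ be the fraction field of $A$, and consider the family $f(x,x'):=w(x)w(x')^{-1}$ on $X:=\mathcal{G}_k^{2l}$. Take $H$, $h$ and $m$ as in Theorem \ref{genintro}(ii), and let $Y\subset X^m$ be a dense open set on which $h_m$ is smooth. After inverting an element of $A$, all of these data extend over $A$, with $Y$ having geometrically irreducible fibers and $h_m|_Y$ smooth. We keep the same letters for the extensions.

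Let $v$ have residue field $\F_q$ with $q$ large. The Lang--Weil estimates \cite{lw} give a constant $C$, independent of $v$, such that $|Y(\F_q)|\ge q^{\dim Y}/2$, $|H(\F_q)|\le Cq^{\dim H}$, and each fiber of $Y(\F_q)\to H(\F_q)$ has at most $Cq^{\dim Y-\dim H}$ elements. By Hensel's lemma, the compact set $h_m(\mathcal{G}(A_v)^{2lm})$ has normalized Haar measure at least $c:=1/(2C^2)$ in $H(A_v)$.

Let $B$ be the union of this set, its inverse, and $\{1\}$. If $\gamma_i$ has length exactly $3i$ with respect to $B$, then the sets $\gamma_iB$ are pairwise disjoint, so there are at most $1/c$ of them. Hence every element of $\langle B\rangle$ has length less than $3/c$. The image of $\langle B\rangle$ in $\mathcal{G}(A_v)$ is $w(\mathcal{G}(A_v))$, so the width of $w$ in $\mathcal{G}(A_v)$ is at most $6m/c$.

Only finitely many $v$ have been excluded, and (i) applies to each of them. So there is an $N$ such that, for every $v$, each element of $w(\mathcal{G}(A_v))$ is a product of exactly $N$ elements $w(x)w(x')^{-1}$. Taking these expressions componentwise bounds the width in the product by $2N$.
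\end{proof}

\section{An analytic group of infinite commutator width}\label{countersec}

In this section we prove Theorem \ref{counterintro}. Lemma \ref{christollem} says that repeatedly taking components of an algebraic function produces only a finite-dimensional space of functions. A power series, on the other hand, can carry a new bi-additive map at every level of the expansion in a $p$-basis. We use such a series as a commutator pairing.

Let $R$ be as in the theorem, with maximal ideal $\fm$ and fraction field $K$. The field $K$ carries a discrete valuation, so it is imperfect, and we may choose $t\in\fm-K^p$. Put $P:=p^2$, and define additive power series
\[
\varphi(x):=\sum_{n\ge1}t^{P^{n-1}}x^{P^n},\qquad
\psi(y):=\sum_{n\ge1}t^{P^{n-1}}\big(y^{p^n}\big)^{P^n}.
\]
Both are injective on $\fm$, because $\varphi(x)\in tx^P+K^P$ and $\psi(y)\in ty^{pP}+K^P$.

Extend $t$ to a $p$-basis of $K$. The monomials in this $p$-basis with all exponents less than $P^n$ form a basis of $K$ over $K^{P^n}$. Since $P\ge4$, one of them is $t^{2P^{n-1}}$. For $z\in K$, let $\mu_n(z)\in K$ be the $P^n$-th root of the coefficient of this monomial in $z$. The maps $\mu_n$ are additive.

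\begin{lemma}\label{moments}
For $x,y\in\fm$ and $n\ge1$, one has $\mu_n\big(\varphi(x)\psi(y)\big)=xy^{p^n}$.
\end{lemma}

\begin{proof}
Write each of $\varphi(x)$ and $\psi(y)$ as the sum of its first $n$ terms and a tail, and give the tail the index $n+1$. Each tail is a $P^n$-th power in $R$. Consider the product of two terms, and let $s$ be the smaller of their indices.

If $s<n$, then the product lies in $t^aK^{P^s}$, where $a=2P^{s-1}$ if the indices are equal and $a=P^{s-1}$ otherwise. Every monomial occurring in it has $t$-exponent congruent to $a$ modulo $P^s$. Since $a\not\equiv0$ and $2P^{n-1}\equiv0\pmod{P^s}$, the product is killed by $\mu_n$.

If $s\ge n$ and a tail is involved, then the product lies in $t^{P^{n-1}}K^{P^n}$ or in $K^{P^n}$, and is again killed by $\mu_n$. The one remaining product is $t^{2P^{n-1}}(xy^{p^n})^{P^n}$.
\end{proof}

\begin{theorem}[Theorem \ref{counterintro}]
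The set $\Delta:=\fm\times\fm\times\fm$ with the law
\[
(x,y,z)(x',y',z'):=\big(x+x',\ y+y',\ z+z'+\varphi(x)\psi(y')\big)
\]
is a compact $R$-analytic group, isomorphic to a closed group of upper unitriangular $3\times3$ matrices over $R$. Its commutator subgroup is not closed.
\end{theorem}

\begin{proof}
Since $\varphi$ and $\psi$ are additive, the law is a formal group law over $R$. So $\Delta$ is an $R$-standard group, and in particular it is compact and $R$-analytic. The map
\[
(x,y,z)\longmapsto\begin{pmatrix}1&\varphi(x)&z\\0&1&\psi(y)\\0&0&1\end{pmatrix}
\]
is a continuous injective homomorphism, hence a closed embedding.

Commutators in $\Delta$ have the form $(0,0,\varphi(x)\psi(y')-\varphi(x')\psi(y))$. We may thus identify $[\Delta,\Delta]$ with the additive group $\Lambda$ generated by the products $\varphi(x)\psi(y)$. Suppose that it is closed. Then the commutator word has finite width, so there is an $r$ such that every element of $\Lambda$ is a sum of $r$ such products.

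Put $N:=2r+1$ and $\mu:=(\mu_1,\dots,\mu_N)$. By Lemma \ref{moments}, $\mu(\Lambda)$ lies in the image of the polynomial map
\[
\A^{2r}_K\longrightarrow\A^N_K,\qquad (x_i,y_i)_{i\le r}\longmapsto\Big(\sum_{i=1}^r x_iy_i^{p^n}\Big)_{1\le n\le N}.
\]
Since $2r<N$, the set $\mu(\Lambda)$ is not Zariski dense.

On the other hand, $\fm$ is infinite, so it contains $\F_p$-linearly independent elements $y_1,\dots,y_N$. By the Moore determinant formula, the vectors $v_i:=(y_i^{p^n})_{1\le n\le N}$ form a basis of $K^N$. Lemma \ref{moments} shows that $\mu(\Lambda)$ contains $\fm v_1+\dots+\fm v_N$, which is Zariski dense. This is a contradiction.
\end{proof}

\begin{remark}
The group $\Delta$ maps onto the infinite elementary abelian group $\fm\times\fm$, so it is not topologically finitely generated. For odd $p$ it has exponent $p$. We make no claim about analytic groups over pro-$p$ domains of characteristic $0$, such as $\mathbf{Z}_p[[t]]$.
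\end{remark}

\begin{thebibliography}{DDMS}

\bibitem[AGKS]{agks} Nir Avni, Tsachik Gelander, Martin Kassabov, Aner Shalev, {\em Word values in $p$-adic and adelic groups}, arXiv:1303.1161.

\bibitem[Bor]{borel} Armand Borel, {\em Linear Algebraic Groups}, 2nd edition, Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem[BD]{bd} Elisabeth Bouscaren, Fran\c{c}oise Delon, {\em Groups definable in separably closed fields}, Trans.\ Amer.\ Math.\ Soc.\ 354 (2002), 945--966.

\bibitem[CZ]{cz} Montserrat Casals-Ruiz, Andoni Zozaya, {\em Linearity of compact $R$-analytic groups}, arXiv:2311.13516.

\bibitem[Chr]{christol} Gilles Christol, {\em Ensembles presque p\'eriodiques $k$-reconnaissables}, Theoret.\ Comput.\ Sci.\ 9 (1979), 141--145.

\bibitem[CGP]{cgp} Brian Conrad, Ofer Gabber, Gopal Prasad, {\em Pseudo-reductive Groups}, 2nd edition, Cambridge University Press, 2015.

\bibitem[DDMS]{ddms} John Dixon, Marcus du Sautoy, Avinoam Mann, Dan Segal, {\em Analytic Pro-$p$ Groups}, 2nd edition, Cambridge University Press, 1999.

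\bibitem[Fre]{freitag} James Freitag, {\em Indecomposability for differential algebraic groups}, arXiv:1106.0695.

\bibitem[Jac]{jacobson} Nathan Jacobson, {\em Basic Algebra II}, 2nd edition, W.\,H.\ Freeman, 1989.

\bibitem[Jai]{jaikin} Andrei Jaikin-Zapirain, {\em On the verbal width of finitely generated pro-$p$ groups}, Rev.\ Mat.\ Iberoam.\ 24 (2008), 617--630.

\bibitem[JK]{jk} Andrei Jaikin-Zapirain, Benjamin Klopsch, {\em Analytic groups over general pro-$p$ domains}, J.\ London Math.\ Soc.\ 76 (2007), 365--383.

\bibitem[LW]{lw} Serge Lang, Andr\'e Weil, {\em Number of points of varieties in finite fields}, Amer.\ J.\ Math.\ 76 (1954), 819--827.

\bibitem[Mer1]{merz1} Yu.\,I.\ Merzlyakov, {\em Algebraic linear groups as full groups of automorphisms and closure of their verbal subgroups}, Algebra i Logika 6 (1967), no.\,1, 83--94.

\bibitem[Mer2]{merz2} Yu.\,I.\ Merzlyakov, {\em Verbal and marginal subgroups of linear groups}, Dokl.\ Akad.\ Nauk SSSR 177 (1967), 1008--1011.

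\bibitem[Seg]{segal} Dan Segal, {\em Words: Notes on Verbal Width in Groups}, London Math.\ Soc.\ Lecture Note Series 361, Cambridge University Press, 2009.

\bibitem[Zoz]{zozaya} Andoni Zozaya, {\em Conciseness of compact $R$-analytic groups}, arXiv:2202.01266.

\end{thebibliography}
\end{document}
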